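\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=27mm, bottom=27mm, left=22mm, right=22mm]{geometry}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}
\newcommand{\F}{\mathbb F}
\newcommand{\Prob}{\mathbb P}
\newcommand{\La}{\Lambda}

\title{{\bf The Erd\H{o}s--Hanani covering conjecture\\ for growing parameters}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
At least $(q-1)^t\binom nt/\binom wt$ words of length $n$ and weight $w$ are needed to cover all $q$-ary words of weight $t$. Generalized Steiner systems attain this bound, and for $q=2$ its asymptotic sharpness is the covering conjecture of Erd\H{o}s and Hanani, proved by R\"odl. Both statements concern fixed $w$ and $t$, and the nibble method stops working when $\binom wt$ is much larger than $\log n$. We prove that the bound is asymptotically sharp, uniformly over all alphabets, whenever $w\leq n^{1-\varepsilon}$ and $w-t\leq\exp((\ln n)^{1/21})$. In particular, it is sharp for all $t<w\leq\exp((\ln n)^{1/21})$, so a length quasi-polynomial in the weight suffices for every strength. The proof uses neither the nibble nor absorption. It repeatedly partitions the words of weight $t$ by linear checks, steers the block size towards $w$, and keeps a hierarchy of reserves to repair the blocks that become too small.
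\end{abstract}
\noindent\textbf{Keywords:} Covering design, constant-weight code, generalized Steiner system, Erd\H{o}s--Hanani conjecture, Reed--Solomon code.

\noindent\textbf{2020 MSC:} Primary 05B40; Secondary 05B05, 05D40, 94B25.

\section{Introduction}\label{sec:intro}

How many $w$-subsets of an $n$-set are needed to cover all its $t$-subsets? Counting gives the lower bound $\binom nt/\binom wt$, which is attained exactly by Steiner systems. Erd\H{o}s and Hanani \cite{EH} conjectured that for fixed $t<w$ this bound is asymptotically correct, and R\"odl \cite{Rodl} introduced the nibble to prove it. Keevash \cite{Keevash} later showed that Steiner systems exist for all large $n$ allowed by divisibility.

The problem extends to any alphabet $\{0,\ldots,q-1\}$. A word $x$ \emph{covers} a word $z$ if it agrees with $z$ wherever $z$ is nonzero. Let $C_q(n,w,t)$ be the least number of words of length $n$ and weight $w$ that cover every word of weight $t$. The \emph{covering density}
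\[
\Theta_q(n,w,t)=C_q(n,w,t)\cdot\frac{\binom wt}{(q-1)^t\binom nt}\geq1
\]
is the average number of times that a word of weight $t$ is covered in an optimal covering. A generalized Steiner system, in the sense of Etzion \cite{Etzion}, is a covering of density one that also has minimum distance $2(w-t)+1$. Liu and Shangguan \cite{LS} obtained approximate systems of this kind. Wang, Li and Shi \cite{WLS} recently proved that exact ones exist for fixed $q,w,t$ and all admissible $n\geq n_0(q,w,t)$, and they asked how large $n_0$ has to be.

\subsection{Growing parameters}

Little is known about this question when the strength grows. For $q=2$, Keevash \cite{KeevashShort} asked whether $\log n_0=O(\binom wt)$, which for $t$ near $w/2$ would still be doubly exponential in $w$. For $w=t+1$, Cui et al.\ \cite{Cui} constructed Steiner systems on fewer than $3^{9t+15}$ points.

The asymptotic problem meets the same obstacle. It asks for an economical cover in a hypergraph whose edges have size $\binom wt$, and nibble theorems such as that of Alon, Bollob\'as, Kim and Vu \cite{ABKV} apply when $\binom wt=O(\log n)$. For $t$ near $w/2$, this restricts $w$ to order $\log\log n$. Constructions from finite geometries and polynomials, see Gordon, Kuperberg, Patashnik and Spencer \cite{GKPS} and Kuzjurin \cite{Kuz}, allow much larger $w$. However, they lose a factor of about $\exp(t^2/2w)$, and so they need $t=o(\sqrt w)$. For arbitrary parameters there is the bound
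\[
\Theta_2(n,w,t)\leq1+\ln\tbinom wt
\]
of Erd\H{o}s and Spencer \cite{ES}. It has been improved when $s=w-t$ is small, in the language of Tur\'an systems. Pikhurko \cite{Pik} showed that the density is bounded for fixed $s$, and Liu and Pikhurko \cite{LP} obtained the bound $(1+o(1))s\ln s$ for slowly growing $s$. In Hamming space, covering codes of any fixed radius were very recently shown to have density tending to one, see \cite{Liu} and the references there.

When $\binom wt$ is unbounded, a nearly perfect packing does not yield a nearly optimal covering. Each uncovered word may need a block of its own, so leaving even a fraction $1/\binom wt$ uncovered can double the size.

\subsection{Main results}

We remove the logarithmic factor in a range where $w$, $t$ and $w-t$ may all grow.

\begin{theorem}\label{thm:main}
There are absolute constants $C$ and $\La_0$ such that the following holds for all integers $\La\geq\La_0$, $q\geq2$ and $w>t\geq1$. If
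\[
w-t\leq e^{\La},\qquad \ln w\leq e^{\La}\qquad\text{and}\qquad n\geq w\exp(\La^{20}),
\]
then $\Theta_q(n,w,t)\leq1+C/\La$.
\end{theorem}

\begin{corollary}\label{cor:main}
Fix $\varepsilon>0$, and let $t<w\leq n^{1-\varepsilon}$. Then
\[
C_q(n,w,t)=\Bigl(1+O_\varepsilon\bigl((\ln n)^{-1/20}\bigr)\Bigr)\frac{(q-1)^t\binom nt}{\binom wt}
\]
uniformly in each of the following ranges:
\begin{enumerate}
\item[(i)] $q\geq2$ and $w-t\leq\exp((\ln n)^{1/21})$;
\item[(ii)] $q=2$ and $t\leq\exp((\ln n)^{1/21})$.
\end{enumerate}
In particular, the formula holds for all $q\geq2$ and all $t<w\leq\exp((\ln n)^{1/21})$.
\end{corollary}

Thus, for $t$ near $w/2$, the length required drops from doubly exponential in $w$ to quasi-polynomial. Some gap between $w$ and $n$ is necessary: for $q=t=2$ and $w=2n/3$, three blocks are needed while the counting bound tends to $9/4$. We have not tried to optimize the exponent $20$.

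In these coverings, all but a vanishing fraction of the words of weight $t$ are covered exactly once. They are not exact systems, and we make no claim about their minimum distance. Our results therefore address the asymptotic covering form of the question in \cite{WLS}, and give no bound on $n_0$ itself.

\subsection{Our approach}

Put $m=q-1$, and call the elements of $[n]\times[m]$ \emph{points}. As in \cite{WLS}, we identify a word with the set of its nonzero coordinate--symbol pairs, so that covering becomes inclusion. From now on, a \emph{set} of points always has distinct coordinates.

Our construction naturally produces some blocks that are too small, and we first allow these at a price.

\begin{definition}\label{def:graded}
Put $\omega(0)=1$ and $\omega(d)=(d\La^3)^d$ for $d\geq1$. Let $s\geq1$, $t\geq0$ and $k=t+s$. A \emph{block} is a set $B$ with $t\leq|B|\leq k$. Its \emph{deficiency} is $k-|B|$, and its \emph{cost} is $\omega(k-|B|)\binom{|B|}t$. A \emph{graded cover} is a family of blocks that covers every $t$-set. Let $\gamma_s(n,t)$ be the least total cost of a graded cover, divided by $m^t\binom nt$.
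\end{definition}

\begin{theorem}\label{thm:graded}
If $\La$ is sufficiently large, $s\leq e^\La$, $\ln(t+s)\leq e^\La$ and $n\geq\frac12(t+s)\exp(\La^{20})$, then $\gamma_s(n,t)\leq1+O(1/\La)$.
\end{theorem}

Theorem~\ref{thm:main} follows by setting aside a few coordinates in which to complete the deficient blocks. This step is in the spirit of the recursion of Krivelevich, Sudakov and Vu \cite{KSV} for covering codes.

To prove Theorem~\ref{thm:graded}, we give each $t$-set a list of \emph{vacancies}, which are regions in which a new point is to be added. Reed--Solomon checks determine the new points one digit at a time, in such a way that almost all $t$-subsets of the resulting block lead to that same block. If a digit has fewer legal values than the field has elements, then some vacancies disappear. By adapting the number of legal values, we steer the number of vacancies down to $s$. The ingredients of this step are classical: coverings by hyperplanes \cite{GKPS}, checks on sums of labels \cite{GS}, and Wilson's truncation of transversal designs \cite{Wilson}.

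The main difficulty is overshooting. A deficiency $d$ has price about $d^d$, so rare large deviations dominate the cost unless less than one vacancy is removed per step on average. That would require at least $s$ steps, and hence a length exponential in $s$. We avoid this by holding back nested reserves, in which the missing points of a block can be supplied cheaply. The reserves are released one by one as the number of vacancies approaches $s$. This brings the number of steps down to a power of $\La$.

Section~\ref{sec:prelim} collects the tools and describes the basic step. Section~\ref{sec:proof} proves the main results from five lemmas, which are established in Section~\ref{sec:lemmas}. Section~\ref{sec:conclusion} lists some open questions.

\section{Preliminaries}\label{sec:prelim}

Throughout, $\La$ is a sufficiently large integer, and implied constants are absolute.

\subsection{Coverings, primes and tail bounds}

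\begin{lemma}[Lov\'asz \cite{Lov}]\label{lem:lovasz}
Suppose that each member of a family covers at most $D$ elements of a finite ground set. If the members can be given nonnegative weights of total $W$ so that every element receives weight at least $1$, then at most $(1+\ln D)W$ members cover the ground set.
\end{lemma}

\begin{lemma}\label{lem:one}
For $j\geq0$ and $N\geq j+2$, the $j$-sets in $[N]\times[m]$ can be covered by at most $7m^j\binom N{j+1}/(N-j)$ sets of size $j+1$.
\end{lemma}

\begin{proof}
Pikhurko \cite{Pik} proved that for all $N>r\geq1$ there is a family of at most $7\binom Nr/(r+1)$ subsets of $[N]$ of size $r$ such that every $(r+1)$-subset contains one of them. Take $r=N-j-1$ and pass to complements. On each resulting support, use the $m^j$ labellings whose sum is zero modulo $m$.
\end{proof}

We use Bertrand's postulate, and the following consequence of the theorem of Baker, Harman and Pintz \cite{BHP}: for large $x$, the interval $[x,x+x^{0.6}]$ contains a prime. If $Y$ is binomial or hypergeometric with mean $\mu\leq\mu'$, and $0<\theta\leq1$, then the Chernoff bounds give
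\[
\Prob(Y\leq\mu/2)\leq e^{-\mu/8},\qquad \Prob(Y\geq2\mu')\leq e^{-\mu'/3},\qquad
\Prob(|Y-\mu|\geq\theta\mu)\leq2e^{-\theta^2\mu/3}.
\]
If $Y$ is binomial and $x,d\geq1$, then also
\begin{equation}\label{eq:point}
\Prob(Y=x+d)\leq\frac{\mu^{x+d}}{(x+d)!}\leq\frac{\mu^x}{x!}\Bigl(\frac{e\mu}d\Bigr)^d.
\end{equation}

\begin{lemma}\label{lem:monotone}
For $t\geq1$, we have $\gamma_s(n-1,t-1)\leq\gamma_s(n,t)$. For $n'\geq n\geq t+s$, we have $\gamma_s(n,t)\leq\gamma_s(n',t)\binom{n'}t/\binom nt$.
\end{lemma}

\begin{proof}
Take an optimal graded cover. The blocks through a given point, with that point removed, form a graded cover for $(n-1,t-1)$ with unchanged deficiencies. Summed over all $mn$ points, their costs total $t$ times the original cost. Since $t\,m^t\binom nt=mn\cdot m^{t-1}\binom{n-1}{t-1}$, averaging gives the first claim. For the second, replace the points outside $[n]\times[m]$ in each block by points on unused coordinates of $[n]$.
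\end{proof}

\subsection{Cells and splitting}\label{subsec:cells}

Suppose that $n=Lgh$, and identify $[n]$ with $[L]\times\{0,\ldots,g-1\}\times[h]$. The first two entries of a coordinate are its \emph{type} and its \emph{address}, and points inherit both. For $\lambda\mid g$, a \emph{box} of type $i$ and \emph{length} $\lambda$ consists of all points of type $i$ whose address lies in an interval $[c\lambda,(c+1)\lambda)$, where $c$ is an integer. It has $\lambda h$ coordinates and $\lambda hm$ points.

\begin{definition}\label{def:cell}
A \emph{cell} $\cD$ consists of a length $\lambda_i\mid g$ for each type $i$, a multiset $\cN$ of boxes of these lengths, and a set $Z$ of \emph{blocked} types. For a set $B$, let $[B]$ be the multiset that lists, for each point of $B$, the box of the prescribed length containing it. We say that $B$ \emph{fits} $\cD$ if $[B]\subseteq\cN$ and the boxes in $\cN-[B]$ have distinct types, none of which is blocked. These boxes are the \emph{vacancies} of $B$. The \emph{members} of $\cD$ are the $t$-sets that fit it. Each member has $v(\cD)=|\cN|-t$ vacancies.
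\end{definition}

Let $p>L$ be a prime, and for each type $i$ let $a^{(i)}\leq p$ be a divisor of $\lambda_i$. We now \emph{split} $\cD$ with these \emph{parameters}. Each box of type $i$ is the union of $a^{(i)}$ boxes of length $\lambda_i/a^{(i)}$. Number these $0,\ldots,a^{(i)}-1$, and call this number the \emph{digit} of the smaller box and of its points. Choose $c\in\F_p^L$ uniformly at random, afresh for every split.

For a member $T$, let $x_i(T)\in\F_p$ be the sum of the digits of its points of type $i$, and let $I$ be the set of types of its vacancies. Since Vandermonde matrices are invertible, there is a unique $y\in\F_p^L$ supported on $I$ such that
\begin{equation}\label{eq:checks}
\sum_{i=1}^L i^{\nu}\bigl(x_i(T)+y_i-c_i\bigr)=0\quad\text{ for } 0\leq\nu<v(\cD).
\end{equation}
If $y_i\in\{0,\ldots,a^{(i)}-1\}$, then the vacancy of type $i$ \emph{survives} and is replaced by its smaller box with digit $y_i$. Otherwise it \emph{dies}.

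The \emph{child} of $\cD$ determined by $T$ is the following cell. Its lengths are $\lambda_i/a^{(i)}$. Its boxes are the smaller boxes of the points of $T$, together with the surviving vacancies. Its blocked types are those in $Z$ and those of the dead vacancies. We label the child by its parent, the dead vacancies and their values $y_i$.

\begin{lemma}\label{lem:split}
The members of the children partition the members of $\cD$, and $v(\cD)+|Z|$ is the same for $\cD$ and its children. For a fixed member, the vacancies survive independently, the one of type $i$ with probability $a^{(i)}/p$.
\end{lemma}

\begin{proof}
A member $T$ is clearly a member of the child that it determines. Let $T'$ be any member of this child. Replacing its vacancies by the larger boxes containing them, and adding the dead vacancies of $T$, we obtain boxes of distinct types outside $Z$. Hence $T'$ is a member of $\cD$, and these are its vacancies in $\cD$.

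Define $y'_i$ to be the digit of the vacancy of $T'$ in the child if there is one of type $i$, to be $y_i$ at the dead types, and to be zero elsewhere. Then $x_i(T')+y'_i=x_i(T)+y_i$ for all $i$. Indeed, both sides equal the sum of the digits of the child's boxes of type $i$, plus $y_i$ if that type is dead. Thus $y'$ is the solution of \eqref{eq:checks} for $T'$, and $T'$ determines the same child. This proves the partition property.

Each death removes one vacancy and blocks one new type. Finally, $(\sum_i i^\nu c_i)_{\nu}$ is uniform in $\F_p^{v(\cD)}$, so $y$ is uniform in $\F_p^I$.
\end{proof}

\section{Proof of the main results}\label{sec:proof}

\paragraph{Proof overview.} Random hyperplanes first distribute the $t$-sets among cells with about $\La^2s^2$ vacancies. The reserves are nested sets of types $R_1\supset\cdots\supset R_r$. In stage $j$, we reduce the number of vacancies outside $R_j$ to slightly more than $s$, and then bring the boxes in $R_j\setminus R_{j+1}$ to the same length as those outside.

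A decision to split must be the same for all members of a cell, but the number of vacancies outside $R_j$ varies between members. We therefore sort the $t$-sets into windows according to their approximate numbers of points in the reserves, and treat each window separately. Lemmas~\ref{lem:repair} and~\ref{lem:events} control the cost of failures, Lemma~\ref{lem:spread} controls the overlap between windows, and Lemma~\ref{lem:finish} completes the cover once all reserves have been released.

\subsection{The construction}

Let $s$ be as in Theorem~\ref{thm:graded}, and put $k=t+s$. Choose a power of two $L\in[e^{10\La},2e^{10\La})$, a prime $p\in(L,2L)$, and a prime $\ell\in[L/(\La s)^2,2L/(\La s)^2]$.

Put $s_j=2^{-j}s$, and let $r\leq2\La$ be the number of integers $j\geq1$ with $s_j\geq\La^3$. Thus $s_r<2\La^3$, also when $r=0$. For $1\leq j\leq r$, define
\[
R_j=\{1,\ldots,2^{-j}L\},\qquad \Delta_j=\lceil\La^6s_j\rceil,\qquad a_j=p-\Bigl\lceil\frac p{2^j\La^3}\Bigr\rceil,
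\]
and put $R_{r+1}=\varnothing$. We say that a point or box is \emph{in} $R_j$ if its type is, and we write $u_j(T)$ for the number of points of $T$ in $R_j$. Further, let
\[
a_0=\Bigl\lceil\frac ps\Bigr\rceil,\qquad a_*=p-\Bigl\lceil\frac p{\La^7s}\Bigr\rceil,\qquad J=15\La^9,\qquad J_*=12\La^{16},
\]
\[
g=p^{(r+1)(1+rJ)}\,a_0\,(a_1\cdots a_r)^J\,a_*^{J_*}.
\]
Then $\ln g=O(\La^{17})$, so $Lg\leq\exp(\La^{18})$.

By Lemma~\ref{lem:monotone}, we may add $\lceil e^{20\La}\rceil$ to both $n$ and $t$, and then round $n$ up to a multiple of $Lg$. The rounding loses a factor of at most $(1+Lg/(n-t))^t=1+O(1/\La)$. We may therefore assume that
\begin{equation}\label{eq:sizes}
t\geq e^{20\La},\qquad \ln k\leq2e^\La,\qquad n=Lgh,\qquad h\geq e^{10\La}k.
\end{equation}

\paragraph{The first cells.} Choose independent uniform vectors $z_{i,1},z_{i,2},\ldots\in\F_\ell^{t+1}$ for every type $i$. For a linear hyperplane $H$, let $b_i(H)$ be the largest $b\geq0$ such that $z_{i,1},\ldots,z_{i,b}\in H$. Let $\tau_i(T)$ be the number of points of type $i$ in a $t$-set $T$. We call $(T,H)$ a \emph{pair} if $\tau_i(T)\leq b_i(H)$ for all $i$.

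Any $t$ vectors lie in a hyperplane, so every $T$ belongs to a pair. The expected number of pairs containing $T$ is
\begin{equation}\label{eq:pairs}
\frac{\ell^{t+1}-1}{\ell-1}\cdot\ell^{-t}\leq1+\frac2\ell.
\end{equation}
All probabilities concerning a pair $(T,H)$ are conditional on its being a pair. Under this conditioning, the \emph{excesses} $b_i(H)-\tau_i(T)$ are independent. Each is positive with probability $1/\ell$, and equals $1$ with probability $(1-1/\ell)/\ell$.

The \emph{root cell} of $(T,H)$ is labelled by $H$, and all its lengths are $g$. Its blocked types are those of excess at least $2$. It contains $\tau_i(T)$ copies of the box of type $i$ if $i$ is blocked, and $b_i(H)$ copies otherwise. Every member $T'$ of this cell forms a pair with $H$ and has the same root cell. Thus the root cells partition the pairs, and we regard the members of these cells and their descendants as pairs.

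We split every root cell once, with parameter $a_0$ outside $R_1$ and parameter $p$ in $R_1$. This is the \emph{initial split}. Call $T$ \emph{balanced} if $|\tau_i(T)-t/L|\leq t/(4L)$ for all $i$. Call a pair $(T,H)$ \emph{good} if
\begin{itemize}
\item $T$ is balanced, and at most $e^{3\La}$ types have positive excess;
\item if $r\geq1$, then $T$ has at least $s$ vacancies in $R_r$ in its root cell;
\item after the initial split, $T$ has between $s$ and $4\La^2s$ vacancies outside $R_1$.
\end{itemize}

\begin{lemma}\label{lem:start}
For every hyperplane $H$ and every balanced $T$, the pair $(T,H)$ fails to be good with probability at most $\exp(-\La^2s/60)$. The proportion of $t$-sets that are not balanced is at most $\exp(-e^{9\La})$.
\end{lemma}

Call a cell \emph{regular} if $v(\cD)+|Z|\leq e^{3\La}$ and it has between $t/(2L)+1$ and $3t/(2L)$ boxes of each type. A type that loses a box becomes blocked, so it loses at most one. Hence all descendants of the root cell of a good pair are regular.

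\paragraph{Windows and stages.} For $1\leq j\leq r$, choose a residue $\xi_j$ modulo $\Delta_j$, uniformly and independently of everything else. A \emph{window} is an integer vector $\beta=(\beta_1,\ldots,\beta_r)$ with $\beta_j\equiv\xi_j\pmod{\Delta_j}$ for all $j$. A $t$-set $T$ \emph{lies in} $\beta$ if, for all $j$,
\begin{equation}\label{eq:window}
\beta_j\leq u_j(T)<\beta_j+\Delta_j.
\end{equation}
It is \emph{near} $\beta$ if $\beta_j-\La^4s_j\leq u_j(T)<\beta_j+\Delta_j+\La^4s_j$ for all $j$. Each $T$ lies in exactly one window. When $r=0$, there is a single window.

For each window $\beta$ separately, we apply stages $1,\ldots,r$ to the cells produced by the initial split. After each split, the procedure continues with each child. In stage $j$, we associate with the current cell the number
\[
\hat v=(\text{number of its boxes outside }R_j)-t+\beta_j.
\]
A member satisfying \eqref{eq:window} for this $j$ has at least $\hat v$ and fewer than $\hat v+\Delta_j$ vacancies outside $R_j$. Stage $j$ consists of three steps.
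\begin{enumerate}
\item[(S1)] If $\hat v>\min\{s+6\Delta_j,\,8\La^2s\}$, abandon the cell.
\item[(S2)] While $\hat v>s+\Delta_j$, split with parameter $a_j$ outside $R_j$ and $p$ in $R_j$. If $\hat v>s+\Delta_j$ still holds after $J$ such splits, the cell has \emph{stalled} and is abandoned.
\item[(S3)] List the parameters used outside the reserve in the initial split and in all steps (S2) so far along this branch, starting with $a_0$. For each entry $a$ of the list, split with parameter $a$ in $R_j\setminus R_{j+1}$ and $p$ elsewhere.
\end{enumerate}
Before (S3), all types outside $R_j$ have a common length, and so do all types in $R_j$. After (S3), the same is true with $R_{j+1}$ in place of $R_j$. Each branch has at most $(r+1)(1+rJ)$ splits. Each type receives the parameter $a_0$ at most once and each $a_j$ at most $J$ times. The choice of $g$ therefore makes all these splits possible, and after stage $r$ all types have a common length divisible by $a_*^{J_*}$.

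For a pair satisfying \eqref{eq:window} for a given $j$, consider the following \emph{failures} in stage $j$.
\begin{enumerate}
\item[(F$_d$)] A split in (S2) leaves it with exactly $s-d$ vacancies outside $R_j$, where $d\geq1$.
\item[(F$'$)] Its cell stalls.
\item[(F$''$)] After (S3), it has more than $4\La^2s_j$ vacancies in $R_j\setminus R_{j+1}$.
\end{enumerate}

\begin{lemma}\label{lem:events}
Fix a window, a stage $j$, and a pair satisfying \eqref{eq:window} for this $j$. Then
\[
\sum_{d\geq1}\Prob(\mathrm F_d)\Bigl(\frac{4d}{s_j}\Bigr)^d+\Prob(\mathrm F')+\Prob(\mathrm F'')\leq\exp(-\La^2s_j/3).
\]
\end{lemma}

The next three lemmas concern a single cell. The cost \emph{per member} of covering a family is the total cost of the blocks used, divided by the size of the family.

\begin{lemma}\label{lem:repair}
Let $\cD$ be a regular cell in which all types outside $R_j$ have a common length, where $1\leq j\leq r+1$. Let $\cT$ be the family of members with exactly $u$ points in $R_j$. Suppose that they have at least $s-d$ vacancies outside $R_j$ and at least $d$ vacancies in $R_j$, where $0\leq d\leq s$. If $d\geq1$, suppose also that all types in $R_j$ have a common length. Then $\cT$ can be covered by $k$-sets at a cost per member of at most
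\[
e^{3\La+6s_j}(4d/s_j)^d\ \text{ if } j\leq r,\qquad\text{and}\qquad e^{3\La}\ \text{ if } j=r+1,
\]
where $0^0=1$. If $d=0$, the same holds for every subfamily of $\cT$ defined by a condition on the points in $R_j$.
\end{lemma}

\begin{lemma}\label{lem:spread}
Let $\cD$ be a regular cell in which all types have a common length, and suppose that $v(\cD)\leq8\La^2s$. Then all but a fraction $O(1/\La)$ of its members have at most $\La^4s_j$ vacancies in $R_j$ for every $1\leq j\leq r$.
\end{lemma}

\begin{lemma}\label{lem:finish}
Let $\cD$ be a regular cell in which all types have a common length divisible by $a_*^{J_*}$, and suppose that $s\leq v(\cD)\leq\min\{s+6\La^9,\,8\La^2s\}$. Then its members can be covered at a cost per member of at most $1+O(1/\La)$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:graded}]
We cover the $t$-set of every pair by blocks of one of three kinds. We bound the expected cost of each kind, divided by $m^t\binom nt$.

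\emph{Pairs that are not good.} For each such pair $(T,H)$, use $T$ itself as a block. It costs $\omega(s)\leq e^{2\La s}$. By \eqref{eq:pairs} and Lemma~\ref{lem:start}, the contribution is $O(1/\La)$.

For the other two kinds, follow a good pair through the stages for the window in which it lies. We claim that, as long as it has not failed, it begins stage $j$ with between $s$ and $\min\{s+6\Delta_j,8\La^2s\}$ vacancies outside $R_j$. In particular, its cell is not abandoned in (S1).

The claim holds for $j=1$ because the pair is good. If the pair passes stage $j$, then it ends (S2) with between $s$ and $s+2\Delta_j$ vacancies outside $R_j$. Releasing $R_j\setminus R_{j+1}$ adds at most $4\La^2s_j\leq\Delta_j$ vacancies. The claim follows, since $3\Delta_j\leq6\Delta_{j+1}$ and $4\La^2s+\sum_j4\La^2s_j\leq8\La^2s$.

\emph{Good pairs that fail.} Suppose that the first failure of a good pair, in its own window $\beta$, occurs in stage $j$ and in the cell $\cD$. Let $\cT$ consist of all members of $\cD$ with the same value of $u_j$. For (F$''$), keep only those with more than $4\La^2s_j$ vacancies in $R_j\setminus R_{j+1}$, which is a condition on their points in $R_j$. Every member of $\cT$ satisfies \eqref{eq:window} for this $j$ and suffers the same failure in the run for $\beta$.

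We cover $\cT$ by Lemma~\ref{lem:repair}, with the given $d$ for (F$_d$), and with $d=0$ for (F$'$) and (F$''$). For (F$_d$), there are enough vacancies in $R_j$, because the good pair started with at least $s$ vacancies in $R_r$ and none of them has died. Each family $\cT$ is covered once, and its cost is shared equally among its members.

A pair can be charged in the run for $\beta$ only if its root cell contains a good pair lying in $\beta$. Two members of such a cell have values of $u_j$ differing by at most $e^{3\La}$. Hence, once $\xi_1,\ldots,\xi_r$ are fixed, a given pair can be charged only in a fixed collection of at most $(2e^{3\La}+3)^r\leq\exp(8\La^2)$ windows. By Lemmas~\ref{lem:events} and~\ref{lem:repair}, and since $s_j\geq\La^3$, its expected total charge is at most
\[
\exp(8\La^2)\sum_{j=1}^r\exp\bigl(3\La+6s_j-\La^2s_j/3\bigr)=O(1/\La).
\]
By \eqref{eq:pairs}, this kind also contributes $O(1/\La)$.

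\emph{Good pairs that never fail.} Call a cell \emph{successful} for $\beta$ if it is reached after stage $r$ by a good pair $(T,H)$ that lies in $\beta$ and has not failed. For $r=0$, this means a cell produced by the initial split that contains a good pair. A successful cell satisfies the hypotheses of Lemma~\ref{lem:finish}. Indeed, $3\Delta_r\leq6\La^9$ if $r\geq1$, and $4\La^2s\leq8\La^5$ if $r=0$. We cover all its members by that lemma.

In such a cell, $T$ has at most $\sum_{i\geq j}4\La^2s_i\leq8\La^2s_j$ vacancies in $R_j$. So the number of boxes in $R_j$ lies in $[\beta_j,\beta_j+\Delta_j+8\La^2s_j)$. By Lemma~\ref{lem:spread}, all but a fraction $O(1/\La)$ of the members are near $\beta$. By Lemma~\ref{lem:split}, the successful cells for $\beta$ are disjoint as families of pairs. Their total cost is therefore at most $1+O(1/\La)$ times the number of pairs near $\beta$.

Averaged over $\xi_1,\ldots,\xi_r$, the number of windows near a given $t$-set is at most
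\[
\prod_{j=1}^r\frac{\Delta_j+2\La^4s_j+1}{\Delta_j}\leq\Bigl(1+\frac3{\La^2}\Bigr)^{2\La}=1+O(1/\La).
\]
By \eqref{eq:pairs}, this kind contributes at most $1+O(1/\La)$.

The blocks always form a graded cover, and some outcome has cost at most the expectation.
\end{proof}

\subsection{Completing the deficient blocks}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $s=w-t$. Partition $[n]$ into parts $N_1$ and $N_2$ of sizes $n_1$ and $n_2=\lceil n/(\La s)\rceil+2sw$. Then $n_1-2w\geq n(1-2/(\La s))$.

For each decomposition $t=t_1+t_2$, Theorem~\ref{thm:graded} gives a graded cover of the $t_1$-sets on $N_1$ with parameter $s$. The number of its blocks of deficiency $d$ is at most
\begin{equation}\label{eq:deficient}
\frac{1+O(1/\La)}{\omega(d)}\cdot\frac{m^{t_1}\binom{n_1}{t_1}}{\binom{t_1+s-d}{t_1}}
\leq\frac{1+O(1/\La)}{\omega(d)}\cdot\frac{m^{t_1}\binom{n_1}{t_1+s-d}\,(s-d)!}{(n_1-2w)^{s-d}}.
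\end{equation}

Next we cover the $t_2$-sets on $N_2$ by sets of size $t_2+d$. For $d=0$, take all of them. For $1\leq d\leq s$, divide $N_2$ into $d$ parts, each of size at least $n/(\La sd)+w$. For every distribution of $t_2$ among these parts, take the product of the $d$ coverings given by Lemma~\ref{lem:one}. By Vandermonde's identity, this uses in total at most
\begin{equation}\label{eq:complete}
m^{t_2}\binom{n_2}{t_2+d}\Bigl(\frac{7\La sd}n\Bigr)^d
\end{equation}
sets. This bound is also valid for $d=0$.

Join every block of deficiency $d$ on $N_1$ to every set of size $t_2+d$ in this covering of $N_2$. The resulting $w$-sets, over all $t_1$ and $d$, cover every $t$-set. Multiplying \eqref{eq:deficient} by \eqref{eq:complete} and summing over $t_1$ by Vandermonde's identity, we obtain
\[
C_q(n,w,t)\leq\bigl(1+O(1/\La)\bigr)\frac{m^t\binom nw s!}{n^s}\sum_{d=0}^s\frac{(7\La sd)^d\,(s-d)!}{\omega(d)\,s!}.
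\]
Since $s!/(s-d)!\geq(s/e)^d$, the last sum is at most $\sum_{d\geq0}(7e/\La^2)^d=1+O(1/\La)$. Finally,
\[
\binom nw\frac{s!}{n^s}\leq\binom nw\Big/\binom{n-t}s=\binom nt\Big/\binom wt.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Let $n$ be large, and put $\La=\lfloor(\varepsilon\ln n)^{1/20}\rfloor$. Part (i) is immediate from Theorem~\ref{thm:main}. So is part (ii) when $w\leq\La^3t^3\ln n$, because then $w\leq e^\La$.

For larger $w$, we use a covering by hyperplanes, as in \cite{GKPS}. Put $\theta=1/(\La t)$, and choose a prime $\ell$ between $(1+\theta)n/w$ and $(1+2\theta)n/w$. Such a prime exists by \cite{BHP}, since $n/w\geq n^\varepsilon$. Map the $n$ points to independent uniform vectors of $\F_\ell^{t+1}$. The preimages of the linear hyperplanes cover all $t$-sets, and there are at most $(1+2/\ell)\ell^t\leq2n^t$ of them. Each has more than $w$ points with probability at most $2\exp(-\theta^2w/6)\leq2n^{-\La t/6}$. So for some map, none has more than $w$ points. Enlarging the preimages to size $w$ gives
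\[
C_2(n,w,t)\leq\bigl(1+O(1/\La)\bigr)(n/w)^t\leq\bigl(1+O(1/\La)\bigr)\binom nt\Big/\binom wt.\qedhere
\]
\end{proof}

\section{Proofs of the lemmas}\label{sec:lemmas}

\subsection{Proofs of Lemmas \ref{lem:start} and \ref{lem:events}}

\begin{proof}[Proof of Lemma~\ref{lem:start}]
The number of types of positive excess is binomial with mean at most $\La^2s^2$, and $e^{3\La}\geq2\La^2s^2$. Each type is vacant in the root cell independently, with a probability between $\La^2s^2/(3L)$ and $\La^2s^2/L$. Hence, if $r\geq1$, the number of vacancies in $R_r$ is binomial with mean at least $\La^2ss_r/3\geq\La^2s$.

At least $L/2$ types lie outside $R_1$, and $1/s\leq a_0/p\leq2/s$. So after the initial split, the number of vacancies outside $R_1$ is binomial with mean between $\La^2s/6$ and $2\La^2s$. The Chernoff bounds give the first claim.

For a uniformly random $t$-set $T$, each $\tau_i(T)$ is hypergeometric with mean $t/L\geq e^{10\La}/2$. The Chernoff bound and a union bound over the types give the second claim.
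\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:events}]
In a split of (S2), each vacancy outside $R_j$ dies independently with probability $\delta=1-a_j/p$, where $2^{-j}\La^{-3}\leq\delta\leq2\cdot2^{-j}\La^{-3}$. Just before such a split, we have $s+\Delta_j<\hat v\leq8\La^2s$. So the pair has $s+x$ vacancies outside $R_j$, where $x>\Delta_j$ and $s+x<\hat v+\Delta_j\leq16\La^2s$. The mean number of deaths is then $\mu\leq32s_j/\La$. By \eqref{eq:point}, the conditional probability of (F$_d$) at this split, multiplied by $(4d/s_j)^d$, is at most
\[
\Bigl(\frac{e\mu}x\Bigr)^x\Bigl(\frac{4e\mu}{s_j}\Bigr)^d\leq e^{-\Delta_j}2^{-d}.
\]
Summing over $d$ and over at most $J$ splits gives at most $Je^{-\Delta_j}$.

If the cell stalls, then $J$ splits were made, and by (S1) fewer than $5\Delta_j$ vacancies died in them. Before each of these splits, mark $s$ of the pair's vacancies outside $R_j$. If (S2) ends early, supply the missing trials independently. The number of deaths among the marked vacancies is then binomial with mean $Js\delta\geq15\La^6s_j\geq10\Delta_j$. Hence $\Prob(\mathrm F')\leq e^{-\Delta_j}$.

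A vacancy in $R_j\setminus R_{j+1}$ that remains after (S3) was present in the root cell and survived the first split of (S3). By Lemma~\ref{lem:split}, we may decide survival in that split by independent coins, one for each type, with success probability $a_0/p$ and independent of all earlier choices. The number of remaining vacancies is thus dominated by a binomial variable with mean at most
\[
2^{-j}L\cdot\frac{\La^2s^2}L\cdot\frac2s=2\La^2s_j.
\]
Hence $\Prob(\mathrm F'')\leq\exp(-2\La^2s_j/3)$. Since $\Delta_j\geq\La^6s_j$, the three bounds sum to at most $\exp(-\La^2s_j/3)$.
\end{proof}

\subsection{Proofs of Lemmas \ref{lem:repair} and \ref{lem:spread}}

We use two facts about a regular cell. The first concerns adding points to a member $T$. By \eqref{eq:sizes}, at most a fraction $k/h\leq e^{-10\La}$ of the points of any box share a coordinate with $T$. Moreover, distinct vacancies have distinct types, and there are at most $e^{3\La}$ of them. Hence:
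\begin{equation}\label{eq:add}
\parbox{0.84\textwidth}{Of all ways to choose one point from each of some specified vacancies of $T$, at least half extend $T$ to a set.}
\end{equation}
Every set so obtained fits the cell. Conversely, every fitting set that contains $T$ arises from $T$ in this way.

The second fact concerns deleting points.

\begin{lemma}\label{lem:delete}
Let $B$ fit a regular cell, with $|B|\geq t$. Delete $|B|-t$ of its points, either uniformly at random, or uniformly subject to prescribed numbers in $R_j$ and outside $R_j$. Then the result is a member with probability at least $1-e^{-\La}$.
\end{lemma}

\begin{proof}
The result is a member if the deleted points have distinct types, none of which is blocked or vacant for $B$. Delete the points one at a time. There are at most $e^{3\La}$ deletions, and each must avoid at most $e^{3\La}$ types. The set $B$ has between $t/(2L)$ and $3t/(2L)$ points of each type. Each deletion is made from a collection of at least $L/s$ types, and so from at least $t/(4s)$ remaining points. The probability of failure is therefore at most
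\[
e^{6\La}\cdot\frac{3t/(2L)}{t/(4s)}=\frac{6se^{6\La}}L\leq e^{-\La}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:repair}]
Assume that $\cT$ is nonempty. Let $\cB$ be the family of $k$-sets obtained from a member of $\cT$ by adding one point in each of $s-d$ vacancies outside $R_j$ and $d$ vacancies in $R_j$. All members of $\cT$ have the same number of vacancies in $R_j$, and the same number outside it. By the hypothesis on lengths, the number $W$ of ways to choose the vacancies and the points is the same for every member. By \eqref{eq:add}, each member lies in between $W/2$ and $W$ sets of $\cB$.

Each $B\in\cB$ has $u+d$ points in $R_j$. By Lemma~\ref{lem:delete}, it contains at least $D/2$ members of $\cT$, where
\[
D=\binom{k-u-d}{s-d}\binom{u+d}d.
\]
For $d=0$, the deletions leave the points in $R_j$ unchanged, so this also holds for the subfamilies in the statement.

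It follows that $|\cB|\leq2W|\cT|/D$. Giving each $B\in\cB$ weight $2/W$ yields a fractional cover of total weight at most $4|\cT|/D$. By Lemma~\ref{lem:lovasz} and \eqref{eq:sizes}, there is a cover whose cost per member is at most
\[
4(1+s\ln k)\frac{\binom kt}D\leq e^{3\La}\frac{\binom kt}D=e^{3\La}\frac{\binom k{u+d}}{\binom tu\binom sd}.
\]
For $j=r+1$, we have $u=d=0$, and the last fraction equals $1$.

For $j\leq r$, regularity gives $\frac12 2^{-j}t\leq u\leq\frac32 2^{-j}t\leq\frac34t$. Therefore,
\[
\frac{\binom ku}{\binom tu}\leq\exp\Bigl(\frac{us}{t-u}\Bigr)\leq e^{6s_j},\qquad
\frac{\binom k{u+d}}{\binom ku}\leq\Bigl(\frac ku\Bigr)^d\leq(4\cdot2^j)^d,\qquad
\frac1{\binom sd}\leq\Bigl(\frac ds\Bigr)^d.
\]
The product of these three bounds is $e^{6s_j}(4d/s_j)^d$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:spread}]
Write $v=v(\cD)$, let $N$ be the common number of points in a box, and let $\cK$ be the family of sets $B$ with $[B]=\cN$. By \eqref{eq:add}, each member lies in between $N^v/2$ and $N^v$ sets of $\cK$. By Lemma~\ref{lem:delete}, the number of members is therefore at least $|\cK|\binom{t+v}v/(2N^v)$.

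Delete $v$ uniformly random points from some $B\in\cK$. At most a fraction $\frac32 2^{-j}$ of the points of $B$ lie in $R_j$, so the expected number deleted from $R_j$ is at most $12\La^2s_j$. By Markov's inequality, the probability that this number exceeds $\La^4s_j$ for some $j$ is at most $12r/\La^2\leq24/\La$. Hence at most $(24/\La)\cdot2|\cK|\binom{t+v}v/N^v$ members violate the conclusion. This is a fraction of at most $96/\La$.
\end{proof}

\subsection{Proof of Lemma \ref{lem:finish}}

We first treat cells with at most $s$ vacancies.

\begin{lemma}\label{lem:terminal}
Let $\cD$ be a regular cell in which all types have a common length, and suppose that $v(\cD)=s-d$ with $d\geq0$. Then its members can be covered at a cost per member of at most $(1+O(e^{-\La}))\,\omega(d)$.
\end{lemma}

\begin{proof}
Each box has $N\geq h\geq e^{30\La}$ points. Choose a prime $P\in[N,N+N^{0.6}]$, and label the points of each box injectively by elements of $\F_P$. For a member $T$, solve \eqref{eq:checks} over $\F_P$, with labels in place of digits and with $c$ uniform in $\F_P^L$. If $y_i$ labels a point of the vacancy of type $i$, and the coordinate of this point is not used by $T$, then add the point to $T$. Otherwise, the vacancy dies. Let $B(T)$ be the resulting block.

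We claim that $B(T')=B(T)$ for every member $T'\subseteq B(T)$. The vacancies of $T'$ are the dead vacancies of $T$ and the boxes of the points of $B(T)\setminus T'$. They have distinct types, so $T'$ and $T$ have the same points in each dead type. As in Lemma~\ref{lem:split}, the solution of \eqref{eq:checks} for $T'$ consists of the labels of the points of $B(T)\setminus T'$ and the same values $y_i$ at the dead types. Thus the deleted points are restored and the same vacancies die, which proves the claim.

By Lemma~\ref{lem:delete}, each block $B$ that occurs is therefore produced by at least $(1-e^{-\La})\binom{|B|}t$ members. The total cost of the distinct blocks is at most
\[
(1-e^{-\La})^{-1}\sum_T\omega\bigl(k-|B(T)|\bigr).
\]
For a fixed $T$, the vacancies die independently, each with probability at most $k/h+N^{-0.4}\leq2e^{-10\La}$. For $0\leq i<s$, we have $\omega(i+1)/\omega(i)\leq es\La^3\leq e^{2\La}$. Hence the expectation of $\omega(k-|B(T)|)$ is at most $\omega(d)(1+2e^{-8\La})^s$. Some choice of $c$ gives the required bound.
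\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:finish}]
While the current cell has more than $s$ vacancies, split it with parameter $a_*$ for every type, making at most $J_*$ splits along each branch. All the resulting cells are regular in the sense needed above, since each type loses at most one box and $v(\cD)+|Z|$ is unchanged. More precisely, every set that fits one of them has between $t/(2L)$ and $3t/(2L)$ points of each type, and this bound and the bound on $v(\cD)+|Z|$ are all that the proofs of Lemmas~\ref{lem:repair} and~\ref{lem:terminal} use. Cover each final cell with at most $s$ vacancies by Lemma~\ref{lem:terminal}. Cover every other final cell by Lemma~\ref{lem:repair} with $j=r+1$. We bound the expected cost charged to a fixed member.

In each split, a vacancy dies with probability $\delta$, where $1/(\La^7s)\leq\delta\leq2/(\La^7s)$. When there are $s+x$ vacancies, the mean number of deaths is $\mu_x=(s+x)\delta\leq16\La^{-5}$. At least one vacancy dies with probability at least $1-e^{-\mu_x}\geq\mu_x/2$. So the expected number of splits made with exactly $s+x$ vacancies is at most $2/\mu_x$.

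By \eqref{eq:point}, the expected value of $\omega(d)$ arising from one such split that leaves $s-d<s$ vacancies is at most
\[
\mu_x^x\sum_{d\geq1}(e\mu_x\La^3)^d\leq\frac{90}{\La^2}\,\mu_x^x.
\]
Summing over all splits and all $x\geq1$ gives at most $180\La^{-2}\sum_x\mu_x^{x-1}=O(\La^{-2})$. If the process ends with exactly $s$ vacancies, the cost is $1+O(e^{-\La})$.

It remains to consider the case that more than $s$ vacancies remain after $J_*$ splits. Then fewer than $6\La^9$ have died. Marking $s$ vacancies before each split, as in the proof of Lemma~\ref{lem:events}, compares the number of deaths with a binomial variable of mean $J_*s\delta\geq12\La^9$. So this case has probability at most $e^{-\La^9}$, and its cost is at most $e^{3\La}$.

The expected cost per member is therefore $1+O(1/\La)$, and some outcome achieves this bound.
\end{proof}

\section{Concluding remarks}\label{sec:conclusion}

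We have shown that the counting bound for coverings is asymptotically sharp over every alphabet once $n/w$ is quasi-polynomial in $(w-t)\ln w$. The ratio $n/w$ pays for the digits consumed by the splits. There are $\La^{O(1)}$ splits, each using $O(\La)$ bits, so this argument does not reach a polynomial range for all strengths.

\begin{question}
Is there a constant $c>0$ such that $\Theta_q(n,w,t)=1+o(1)$ uniformly for all $t<w\leq n^c$? Does this hold whenever $w=o(n)$?
\end{question}

The exact problem raised in \cite{WLS} remains open. Our results show that quasi-polynomial lengths present no obstruction to covering every word of weight $t$, and almost every one exactly once. They do not show how to remove the remaining multiple coverage.

\begin{question}
Does a generalized Steiner system exist for every admissible length that is at least quasi-polynomial in $w$ and $q$? As a first step, do Steiner systems $S(t,t+1,n)$ exist with $n=e^{o(t)}$?
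\end{question}

\begin{thebibliography}{99}
\bibitem{ABKV} N. Alon, B. Bollob\'as, J. H. Kim and V. H. Vu, Economical covers with geometric applications, \emph{Proc. London Math. Soc.} 86 (2003), 273--301.
\bibitem{BHP} R. C. Baker, G. Harman and J. Pintz, The difference between consecutive primes, II, \emph{Proc. London Math. Soc.} 83 (2001), 532--562.
\bibitem{Cui} F. Cui, T. Feng, H. Liu, L. Xu, S. Yu and B. Zhao, Deterministic polynomial-time constructions of Steiner systems $S(t,t+1,v)$, arXiv:2612.48332.
\bibitem{EH} P. Erd\H{o}s and H. Hanani, On a limit theorem in combinatorial analysis, \emph{Publ. Math. Debrecen} 10 (1963), 10--13.
\bibitem{ES} P. Erd\H{o}s and J. Spencer, \emph{Probabilistic Methods in Combinatorics}, Academic Press, 1974.
\bibitem{Etzion} T. Etzion, Optimal constant weight codes over $Z_k$ and generalized designs, \emph{Discrete Math.} 169 (1997), 55--82.
\bibitem{GKPS} D. M. Gordon, G. Kuperberg, O. Patashnik and J. H. Spencer, Asymptotically optimal covering designs, \emph{J. Combin. Theory Ser. A} 75 (1996), 270--280.
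\bibitem{GS} R. L. Graham and N. J. A. Sloane, Lower bounds for constant weight codes, \emph{IEEE Trans. Inform. Theory} 26 (1980), 37--43.
\bibitem{Keevash} P. Keevash, The existence of designs, arXiv:1401.3665.
\bibitem{KeevashShort} P. Keevash, A short proof of the existence of designs, arXiv:2411.18291.
\bibitem{KSV} M. Krivelevich, B. Sudakov and V. H. Vu, Covering codes with improved density, \emph{IEEE Trans. Inform. Theory} 49 (2003), 1812--1815.
\bibitem{Kuz} N. N. Kuzjurin, On the difference between asymptotically good packings and coverings, \emph{European J. Combin.} 16 (1995), 35--40.
\bibitem{Liu} M. Liu, The minimum density of binary covering codes, arXiv:2612.45940.
\bibitem{LS} M. Liu and C. Shangguan, Approximate generalized Steiner systems and near-optimal constant weight codes, \emph{J. Combin. Theory Ser. A} 209 (2025), 105955.
\bibitem{LP} X. Liu and O. Pikhurko, A note on the minimum size of Tur\'an systems, preprint, 2025.
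\bibitem{Lov} L. Lov\'asz, On the ratio of optimal integral and fractional covers, \emph{Discrete Math.} 13 (1975), 383--390.
\bibitem{Pik} O. Pikhurko, Constructions of Tur\'an systems that are tight up to a multiplicative constant, \emph{Adv. Math.} 464 (2025), 110148.
\bibitem{Rodl} V. R\"odl, On a packing and covering problem, \emph{European J. Combin.} 6 (1985), 69--78.
\bibitem{WLS} X. Wang, S. Li and M. Shi, The existence of generalized Steiner systems, arXiv:2611.26226.
\bibitem{Wilson} R. M. Wilson, Concerning the number of mutually orthogonal Latin squares, \emph{Discrete Math.} 9 (1974), 181--198.
\end{thebibliography}

\end{document}
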